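\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Polarization and separation of matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive error of one, the number of copies needed in Weyl's polarization theorem for the null cone of tuples of $n\times n$ matrices and, in characteristic other than two, for their separating invariants. In every characteristic, the polarized invariants of $\lfloor\log_2n\rfloor+1$ matrices define the null cone, and those of $\lfloor2\log_2n\rfloor+1$ matrices separate the closed orbits. The earlier bounds were at least linear in $n$. Both results come from an optimal estimate for noncommutative power series: a nonzero series that vanishes whenever $m$ of its variables are linearly dependent has Hankel rank at least $2^m$.
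\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of a family of matrices can be seen from a few linear combinations of its members? This question arises in invariant theory, in the study of simultaneous triangularization and in algebraic complexity. One combination is not enough, as is shown by the pencil
$$
aA_1+bA_2=\begin{pmatrix}0&-b&a\\ a&0&0\\ b&0&0\end{pmatrix}.
$$
Examples of this kind go back at least to Motzkin and Taussky \cite{MT}.

\begin{itemize}
\item Every matrix $aA_1+bA_2$ has characteristic polynomial $t^3$.
\item No invariant of a single matrix, applied to $aA_1+bA_2$, can therefore tell the pair $(A_1,A_2)$ from the pair $(0,0)$.
\item Yet $A_1A_2=\operatorname{diag}(1,-1,0)$ is not nilpotent.
\end{itemize}

Two combinations are not enough either. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Any two real linear combinations of them are simultaneously conjugate to their negatives, whereas $\tr(\sigma_1\sigma_2\sigma_3)=2i$ distinguishes the triple from its negative.

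To formulate the general problem, let $K$ be an algebraically closed field and let $\mathrm{GL}_n(K)$ act on $M_n(K)^m$ by simultaneous conjugation. We write $A\sim B$ when all polynomial invariants agree at the tuples $A$ and $B$. The tuples with $A\sim0$ form the \emph{null cone}. Given a matrix $C=(c_{ij})\in K^{k\times m}$, we set
$$
CA:=\Big(\sum_jc_{1j}A_j,\ldots,\sum_jc_{kj}A_j\Big)\in M_n(K)^k.
$$
If $F$ is an invariant of $k$ matrices, its \emph{polarizations} are the coefficients of $F(CA)$, regarded as a polynomial in the entries of $C$.

\begin{defn}
Let $s(n)$ be the least integer $k$ such that, for every $m$ and all $A,B\in M_n(K)^m$,
$$
\big(CA\sim CB\ \text{ for all } C\in K^{k\times m}\big)\quad\Longrightarrow\quad A\sim B.
$$
Let $z(n)$ be the least integer $k$ for which this holds when $B=0$.
\end{defn}

Thus $s(n)$ is the least number of matrices whose polarized invariants form a separating set, and $z(n)$ is the least number whose polarized invariants define the null cone. In characteristic zero, Weyl \cite{We} proved that the invariants of any number of copies of a representation $V$ are generated by polarizations of invariants of $\dim V$ copies. Draisma, Kemper and Wehlau \cite{DKW} showed that the corresponding statement about separation holds in every characteristic. For matrices it reads as follows.

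\begin{thm}[Weyl, Draisma--Kemper--Wehlau]
One has $z(n)\le s(n)\le n^2$.
\end{thm}

Related general bounds are due to Domokos \cite{Do}. At the other extreme, Losik, Michor and Popov \cite{LMP} and Kraft and Wallach \cite{KW} studied the representations for which a single copy suffices to define the null cone. Our first example shows that $M_n(K)$ is not among them when $n\ge3$.

Degree bounds improve on $n^2$, because a multihomogeneous invariant of degree $d$ involves at most $d$ matrices. The estimate of Derksen and Makam \cite{DM} for separating invariants gives $s(n)=O(n\log n)$, and considering products of length $n$ gives $z(n)\le n$. This approach cannot go below $n$, since all homogeneous invariants of degree $1,\ldots,n-1$ vanish at a cyclic permutation matrix of order $n$. These results leave open the order of growth of $s(n)$ and $z(n)$. We show that it is logarithmic.

\begin{thm}\label{thm:main}
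Over an algebraically closed field of any characteristic,
$$
z(n)\le\lfloor\log_2n\rfloor+1\qquad\text{and}\qquad s(n)\le\lfloor2\log_2n\rfloor+1 .
$$
\end{thm}

Behind Theorem \ref{thm:main} lies a statement about formal series $f=\sum_wf(w)w$ in finitely many noncommuting letters. The \emph{rank} $\rk f$ is the rank of the Hankel matrix $(f(uv))_{u,v}$, whose rows and columns are indexed by words. For a linear form $\ell$ in the letters, we denote by $(\ell)$ the set of series whose homogeneous components all lie in the two-sided ideal generated by $\ell$.

\begin{defn}
Let $E$ be a vector space of linear forms. A series $f$ is \emph{$E$-essential} if $f\ne0$ and $f\in(\ell)$ for every nonzero $\ell\in E$.
\end{defn}

If $E$ is spanned by the letters $x_1,\ldots,x_m$, this means that any nontrivial linear relation among these letters forces $f$ to vanish. The standard polynomial
$$
S_m:=\sum_{\pi\in\mathfrak S_m}\operatorname{sgn}(\pi)\,x_{\pi(1)}\cdots x_{\pi(m)}
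$$
and the Capelli polynomial have this property. So does every nonzero element of the ideal that they generate.

\begin{thm}\label{thm:rank}
Let $K$ be an infinite field and let $E$ be a space of linear forms of dimension $m$. Then every $E$-essential series has rank at least $2^m$.
\end{thm}

\begin{rem}
There is no assumption of multilinearity and no restriction on the degree. The bound is attained. Indeed, the nonzero columns of the Hankel matrix of $S_m$ are, up to sign, the standard polynomials of the $2^m$ subsets of $\{x_1,\ldots,x_m\}$.
\end{rem}

The two opening examples belong to infinite families, built from exterior and Clifford algebras. These give lower bounds to set against Theorem \ref{thm:main}.

\begin{thm}\label{thm:lower}
One has $z(n)\ge\lfloor\log_2(n+1)\rfloor$. If the characteristic of $K$ is not $2$, then $s(n)\ge2\lfloor\log_2n\rfloor+1$.
\end{thm}

In both cases the upper and lower bounds differ by at most one. They coincide infinitely often: we get $z(2^j-1)=j$ and, in characteristic other than $2$,
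$$
s(n)=2j+1\qquad\text{whenever } 2^j\le n<2^{j+1/2}.
$$

Section \ref{sec:strategy} gives an overview of the argument, and Section \ref{sec:comments} explains why two neighbouring statements are false. Elementary facts about the rank are gathered in Section \ref{sec:series}. The core of the proof occupies Section \ref{sec:der}, and Theorems \ref{thm:main} and \ref{thm:rank} are deduced in Section \ref{sec:proof}. Theorem \ref{thm:lower} is proved in Section \ref{sec:examples}. Section \ref{sec:conn} contains applications to triangularization, automata and branching programs. In Section \ref{sec:alg} we treat a second class of identities, for which we answer a question of Bogdanov and Wee on the size of circuits. We do not settle their question for arbitrary matrix identities.

\section{Strategy of the proof}\label{sec:strategy}

Theorem \ref{thm:rank} is proved by induction on $m$. We show that the least possible rank at least doubles when $m$ increases by one.

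\medskip\noindent{\bf Step 1 (Invariance).} Among the nonzero forms of $E$, we choose one, say $y$, along which $f$ vanishes to the smallest order. We write $E=E'\oplus Ky$. Since $f$ vanishes to at least the same order along each form $y-z$ with $z\in E'$, its lowest part in $y$ is killed by all the derivations $y\mapsto z$.

\medskip\noindent{\bf Step 2 (Linearization).} The usual process of multilinearization can increase the rank enormously, so we avoid it. We cut the words just before the latest position at which a second $y$ occurs. This gives a polynomial $h$ of degree one in $y$ that is still killed by the derivations, and the rank has not increased.

\medskip\noindent{\bf Step 3 (Doubling).} From the words of $h$ in which $y$ is furthest to the right, we extract an $E'$-essential polynomial lying before $y$. From those in which $y$ is furthest to the left, we extract one lying after $y$. They occupy disjoint rows and columns of the Hankel matrix of $h$, so their ranks add up.

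\medskip\noindent{\bf Step 4 (Back to matrices).} If $A\not\sim B$, we restrict both tuples to a minimal subspace on which they still differ. A suitable combination of traces is then an essential series of rank at most $2n^2$. For the null cone, we use a matrix entry instead of a trace and apply Step 3 directly, which saves a factor of two.

\section{Comments on two neighbouring statements}\label{sec:comments}

\subsection{Subtuples}
Linear combinations cannot be replaced by subtuples. Consider the $n$ matrix units $E_{12},E_{23},\ldots,E_{n1}$. Every proper subtuple lies in the null cone, while the product of all of them is $E_{11}$.

\subsection{Irreducibility}
One might hope to prove Theorem \ref{thm:main} by showing that a few general combinations of an irreducible tuple remain irreducible. This is false. Let $n\ge3$, and let $V=K^{n-1}$ carry its standard bilinear form. Let $v\in V$ act on $K\oplus V$ by
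$$
(c,u)\longmapsto(\langle v,u\rangle,cv).
$$
Applying a suitable nonzero $v\perp u$ if $c\neq0$, we see that a nonzero submodule contains a nonzero vector $(0,u')$. It then contains $(1,0)$, and hence everything. On the other hand, $K\oplus H$ is stable under $H$ for every hyperplane $H\subset V$. Thus $n-1$ combinations can be needed to preserve irreducibility.

\section{Noncommutative series and their rank}\label{sec:series}

In this section and the next, $K$ is any infinite field. We refer to \cite{BR} for background on the rank. Given a series $f$ and a word $v$, we define the \emph{quotients}
$$
fv^{-1}:=\sum_uf(uv)\,u\qquad\text{and}\qquad v^{-1}f:=\sum_uf(vu)\,u .
$$
The rank of $f$ is the dimension of the span of its right quotients, and also of the span of its left quotients. It does not change when all words are reversed.

Let $U$ be the vector space with basis $e_1,\ldots,e_r$ dual to the letters $x_1,\ldots,x_r$. A series is the same thing as a linear form on the tensor algebra $T(U)$, the coefficient of $x_{i_1}\cdots x_{i_N}$ being the value at $e_{i_1}\cdots e_{i_N}$. Its rank is that of the bilinear form $(a,b)\mapsto f(ab)$ on $T(U)$, so it is invariant under invertible linear changes of the letters. Moreover, for $\ell\ne0$,
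\begin{equation}\label{eq:dict}
f\in(\ell)\quad\Longleftrightarrow\quad f\text{ vanishes on }T(\ker\ell).
\end{equation}
To check this, choose the letters so that $\ell$ is one of them. Both sides then say that this letter occurs in every word of the support of $f$.

Now give each letter an integer weight, and let $\omega(w)$ be the total weight of a word $w$. If $f\neq0$ and $\omega$ is bounded below on the support of $f$, the sum of the terms of least weight is called an \emph{initial form} of $f$.

\begin{lem}\label{lem:rank}
The following hold.
\begin{itemize}
\item[(i)] A quotient of $f$ has rank at most $\rk f$.
\item[(ii)] An initial form of $f$ has rank at most $\rk f$.
\item[(iii)] Let $w\mapsto A_w$ be a multiplicative map from words to $M_n(K)$, let $\alpha$ be a row vector and let $\beta$ be a column vector. Then $\sum_w(\alpha A_w\beta)w$ has rank at most $n$.
\end{itemize}
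\end{lem}

\begin{proof}
The Hankel matrix of a quotient is a submatrix of that of $f$, which gives (i). The factorization $\alpha A_{uv}\beta=(\alpha A_u)(A_v\beta)$ gives (iii).

For (ii), let $\omega_0$ be the least weight and put $f_t:=\sum_wt^{\omega(w)-\omega_0}f(w)w$. When $t\ne0$, the Hankel matrix of $f_t$ is obtained from that of $f$ by rescaling rows and columns. Each of its minors of size greater than $\rk f$ is thus a polynomial in $t$ that vanishes on $K^*$. It also vanishes at $t=0$, where $f_t$ is the initial form.
\end{proof}

Passing to initial forms in order to bound the complexity of every member of an ideal is a familiar device for commutative polynomials; see Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW} and Andrews and Forbes \cite{AF}.

\section{Derivations and linearization}\label{sec:der}

Let $y$ be one of the letters. Given a linear form $z$ in the other letters, we denote by $D_z$ the derivation that sends $y$ to $z$ and every other letter to $0$. It depends linearly on $z$. When $z$ is a letter, its effect on coefficients is
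\begin{equation}\label{eq:D}
(D_zg)(w)=\sum_{w'}g(w'),
\end{equation}
where $w'$ runs over the words obtained from $w$ by changing one occurrence of $z$ into $y$.

\begin{lem}\label{lem:inv}
Let $E\ne0$ and let $f$ be an $E$-essential series. After a linear change of the letters, we can write $E=E'\oplus Ky$, where $y$ is a letter and $E'$ is spanned by letters, and find a nonzero homogeneous polynomial $g$ with the following properties.
\begin{itemize}
\item[(i)] All words of $g$ contain $y$ the same number $\nu\ge1$ of times.
\item[(ii)] One has $D_zg=0$ for every $z\in E'$.
\item[(iii)] One has $\rk g\le\rk f$.
\end{itemize}
\end{lem}

\begin{proof}
The homogeneous component of lowest degree of $f$ is $E$-essential and is an initial form of $f$. By Lemma \ref{lem:rank}, we may thus assume that $f$ is homogeneous, say of degree $N$.

For every nonzero $\ell\in E$, let $\nu(\ell)$ be the largest integer $j$ such that $f\in(\ell)^j$. Then $1\le\nu(\ell)\le N$. Choose $y\in E\setminus\{0\}$ for which $\nu:=\nu(y)$ is minimal, and choose a complement $E'$ of $Ky$ in $E$. Take as letters a basis of the linear forms that contains $y$ and a basis of $E'$. Let $g$ be the part of $f$ of degree $\nu$ in $y$. It is the initial form of $f$ when $y$ has weight $1$ and the other letters have weight $0$, so (i) and (iii) hold.

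Let $z\in E'$ and $t\in K$. By the minimality of $\nu$, we have $f\in(y-tz)^\nu$. Let $\varphi_t$ be the automorphism that sends $y$ to $y+tz$ and fixes the other letters. Then $\varphi_t(f)\in(y)^\nu$, so the part of $\varphi_t(f)$ of degree $\nu-1$ in $y$ vanishes for every $t$. This part is a polynomial in $t$ whose linear coefficient is $D_zg$. Since $K$ is infinite, (ii) follows.
\end{proof}

We next reduce to the case $\nu=1$.

\begin{lem}\label{lem:lin}
Let $g$ be as in Lemma \ref{lem:inv}. Then $g$ has a right quotient $h\ne0$ that is homogeneous, contains $y$ exactly once in each word, and satisfies $D_zh=0$ for every $z\in E'$.
\end{lem}

\begin{proof}
If $\nu=1$, take $h=g$. Assume that $\nu\ge2$, and let $q$ be the largest position at which the second occurrence of $y$ is found in a word of $g$. Choose such a word, and let $s$ be its suffix starting at position $q$. The word $s$ begins with $y$ and contains it $\nu-1$ times. Therefore $h:=gs^{-1}$ is nonzero, is homogeneous of degree $q-1$, and contains $y$ exactly once in each word.

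Let $z\in E'$ be a letter and let $u$ be a word of length $q-1$ without $y$. We compute $(D_zg)(us)$ by \eqref{eq:D}. If the changed letter lies in $s$, the resulting word has its first $y$ at position $q$ and its second one further to the right. Its coefficient in $g$ is then zero, by the choice of $q$. The terms in which the changed letter lies in $u$ add up to $(D_zh)(u)$. Hence
$$
(D_zh)(u)=(D_zg)(us)=0 .
$$
Only such words $u$ can occur in $D_zh$, so $D_zh=0$. The case of a general $z\in E'$ follows by linearity.
\end{proof}

The last ingredient recovers essential polynomials on both sides of $y$.

\begin{prop}\label{prop:ends}
Let $E'$ be spanned by some letters other than $y$. Let $h\ne0$ be a homogeneous polynomial that contains $y$ exactly once in each word and satisfies $D_zh=0$ for every $z\in E'$. Then there are words $u$ and $v$ without $y$ such that
$$
h(yv)^{-1}\qquad\text{and}\qquad(uy)^{-1}h
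$$
are both $E'$-essential. These two polynomials do not involve $y$.
\end{prop}

\begin{proof}
By reversal of words, it suffices to find $v$. Choose a word of $h$ in which $y$ is as far to the right as possible, and let $v$ be the suffix that follows $y$. Set
$$
h':=hv^{-1}\qquad\text{and}\qquad p:=h(yv)^{-1}.
$$
Then $p\ne0$, and $py$ is the sum of the terms of $h'$ that end with $y$.

No word of $h$ has $y$ among its last $|v|$ letters. Formula \eqref{eq:D} thus gives $(D_zh')(w)=(D_zh)(wv)=0$ for every letter $z\in E'$ and every word $w$. By linearity, $D_zh'=0$ for all $z\in E'$.

Now fix a nonzero $z\in E'$, and change the basis of $E'$ so that $z$ becomes a letter. The polynomial $py$ is still the sum of the terms of $h'$ that end with $y$. Let $h'_0$ be the sum of the terms of $h'$ in which $z$ does not occur. Since $D_z$ raises the degree in $z$ by exactly one, we have $D_zh'_0=0$. But $D_zh'_0$ is obtained from $h'_0$ just by renaming $y$ as $z$. It follows that $h'_0=0$. In particular $z$ occurs in every word of $p$, that is, $p\in(z)$.
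\end{proof}

\section{Proof of Theorems \ref{thm:rank} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We use induction on $m$. For $m=0$, the claim is that a nonzero series has rank at least $1$.

Let $m\ge1$ and let $f$ be $E$-essential. Lemmas \ref{lem:inv} and \ref{lem:lin} provide a decomposition $E=E'\oplus Ky$ and a polynomial $h$ to which Proposition \ref{prop:ends} applies. By Lemma \ref{lem:rank}, we have $\rk h\le\rk f$. Let $p=h(yv)^{-1}$ and $p'=(uy)^{-1}h$ be the two $E'$-essential polynomials so obtained. Each has rank at least $2^{m-1}$.

The Hankel matrix of $h$ consists of two blocks with no row or column in common. In the first, the rows are indexed by words without $y$ and the columns by words with one $y$. In the second, the roles are exchanged. For words $a,b$ without $y$, we have
$$
p(ab)=h(a\cdot byv)\qquad\text{and}\qquad p'(ab)=h(uya\cdot b).
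$$
The first block thus contains the Hankel matrix of $p$, and the second contains that of $p'$. Therefore
$$
\rk f\ \ge\ \rk h\ \ge\ \rk p+\rk p'\ \ge\ 2^m. \qedhere
$$
\end{proof}

From now on, $K$ is algebraically closed. We regard a tuple $A\in M_n(K)^m$ as a linear map $v\mapsto A(v)$ from $K^m$ to $M_n(K)$. For every subspace $U\subset K^m$, it makes $K^n$ into a $T(U)$-module, which we denote by $A|_U$.

We use two classical facts. First, $A\sim B$ if and only if the corresponding modules have the same composition factors, counted with multiplicity \cite{Ar,Pr}. In particular, $A\sim0$ if and only if $A$ is \emph{nilpotent}, meaning that all sufficiently long products of its members vanish. It also follows that the relation $CA\sim CB$ depends only on the row space $U$ of $C$; we write it as $A|_U\sim B|_U$. Second, if $M_1,\ldots,M_t$ are pairwise nonisomorphic finite-dimensional simple modules over a $K$-algebra, then this algebra maps onto $\prod_i\End(M_i)$. This is the density theorem.

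\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Separation.} Suppose that $A\not\sim B$. Let $U$ be a subspace of minimal dimension $r$ such that $A|_U\not\sim B|_U$. It suffices to prove that $2^r\le2n^2$, since $U$ is the row space of a matrix with $k$ rows for every $k\ge r$.

Let $M_1,\ldots,M_t$ be the simple $T(U)$-modules whose multiplicities $a_i$ in $A|_U$ and $b_i$ in $B|_U$ are different. The dimensions of those with $a_i>b_i$ add up to at most $n$, and so do the dimensions of those with $a_i<b_i$. Hence
$$
\sum_i(\dim M_i)^2\le2n^2 .
$$
Divide the integers $a_i-b_i$ by their greatest common divisor, and call the results $c_i$. At least one $c_i$ is nonzero in $K$. Consider the linear form
$$
f:=\sum_ic_i\tr_{M_i}
$$
on $T(U)$. It is nonzero by the density theorem. It factors through the algebra $\prod_i\End(M_i)$, so its rank is at most $2n^2$.

Let $H$ be a hyperplane of $U$. By the minimality of $U$, we have $\sum_i(a_i-b_i)[M_i|_H]=0$ in the Grothendieck group of finite-dimensional $T(H)$-modules. This group is free abelian, so $\sum_ic_i[M_i|_H]=0$ as well. Traces are additive in exact sequences, and therefore $f$ vanishes on $T(H)$. By \eqref{eq:dict}, the series $f$ is $U^*$-essential. Theorem \ref{thm:rank} now gives $2^r\le2n^2$.

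\medskip

\emph{The null cone.} Suppose that $A$ is not nilpotent, and let $U$ be a subspace of minimal dimension $r$ such that $A|_U$ is not nilpotent. We must prove that $2^{r-1}\le n$.

The module $A|_U$ has a composition factor on which $U$ does not act by zero. Replacing it by this factor can only decrease $n$, so we may assume that it is simple. Every hyperplane of $U$ still acts nilpotently. Moreover, the common kernel of the matrices $A(v)$, $v\in U$, is a proper submodule and is therefore zero.

Let $d$ be the greatest length of a nonzero product $A(v_1)\cdots A(v_d)$ with all the $v_i$ in a common hyperplane of $U$. We have $0\le d<n$. Choose such a product $P$ and such a hyperplane $H$. There is $e\in U$ with $A(e)P\ne0$, and $e\notin H$ by the maximality of $d$. Take a basis $e_1,\ldots,e_{r-1}$ of $H$, and let $x_1,\ldots,x_{r-1},y$ be the letters dual to $e_1,\ldots,e_{r-1},e$. For a word $w$, let $A_w$ be the corresponding product of matrices. Let $E'$ be the span of the $x_i$.

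Consider the words $w$ that contain $y$ exactly once and satisfy $A_w\ne0$. They have length at most $2d+1$, and one of them has length $d+1$ because $A(e)P\neq0$. Let $N\ge d+1$ be their greatest length. Choose a row vector $\alpha$ and a column vector $\beta$ such that
$$
h:=\sum_w(\alpha A_w\beta)\,w\ \ne\ 0,
$$
the sum being over the words of length $N$ that contain $y$ exactly once.

Let $z=\sum_iz_ix_i\in E'$ and $t\in K$. The vectors $e_i+tz_ie$ span a hyperplane and $N>d$, so
$$
\alpha\Big(\sum_iA(e_i)x_i+A(e)\,tz\Big)^N\beta=0 .
$$
The coefficient of $t$ on the left is $D_zh$. Thus $D_zh=0$, and Proposition \ref{prop:ends} gives a word $v$ without $y$ such that $p:=h(yv)^{-1}$ is $E'$-essential. By Theorem \ref{thm:rank}, we have $\rk p\ge2^{r-1}$.

Finally, consider the series
$$
Q:=\sum_u\big(\alpha A_u\,A(e)A_v\beta\big)\,u ,
$$
where $u$ runs over the words in $x_1,\ldots,x_{r-1}$. Its rank is at most $n$. By the maximality of $N$, it has no term of degree greater than $N-1-|v|$, and its component of that degree is $p$. So $p$ is the initial form of $Q$ when every letter has weight $-1$. Lemma \ref{lem:rank} yields
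$$
2^{r-1}\ \le\ \rk p\ \le\ \rk Q\ \le\ n. \qedhere
$$
\end{proof}

\section{Tuples of matrices requiring many linear combinations}\label{sec:examples}

Adding a zero block to two tuples changes none of the relations $A|_U\sim B|_U$. Hence $z(n)$ and $s(n)$ are nondecreasing, and Theorem \ref{thm:lower} reduces to the next two propositions.

\begin{prop}\label{prop:ext}
For every $m\ge1$, one has $z(2^m-1)\ge m$.
\end{prop}

\begin{proof}
Let $V=K^m$, and identify $\Lambda^mV$ with $\Lambda^0V=K$ by means of the determinant. Exterior multiplication by $v\in V$ then defines an operator $A(v)$ on
$$
\Lambda^0V\oplus\Lambda^1V\oplus\cdots\oplus\Lambda^{m-1}V,
$$
a space of dimension $2^m-1$. This operator raises the degree by one modulo $m$. The product $A(e_1)\cdots A(e_m)$ fixes $1\in\Lambda^0V$, so $A$ is not nilpotent.

Now let $H$ be a hyperplane, and apply $2m-1$ operators $A(v)$ with $v\in H$ to a homogeneous element. After at most $m-1$ of them we are in $\Lambda^0V$. The next $m$ multiply the result by the determinant of $m$ vectors of $H$, which is zero. Thus $A|_H$ is nilpotent, and $CA\sim0$ for every matrix $C$ with fewer than $m$ rows.
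\end{proof}

For $m=2$, this is the pencil of the introduction.

\begin{prop}\label{prop:cliff}
If the characteristic of $K$ is not $2$, then $s(2^j)\ge2j+1$ for every $j\ge0$.
\end{prop}

\begin{proof}
Put $m=2j+1$. There are pairwise anticommuting matrices $\Gamma_1,\ldots,\Gamma_m$ of size $2^j$, with $\Gamma_i^2=1$, whose product is a nonzero scalar. This is the usual construction of Clifford generators: start from $\Gamma_1=(1)$, and pass from $j$ to $j+1$ by taking the matrices $\Gamma_i\otimes\sigma_3$, $1\otimes\sigma_1$ and $1\otimes\sigma_2$.

Since $m$ is odd, the nonzero number $\tr(\Gamma_1\cdots\Gamma_m)$ changes sign when $\Gamma$ is replaced by $-\Gamma$. Hence $\Gamma\not\sim-\Gamma$.

Let $C\in K^{(m-1)\times m}$. Suppose that its rows are orthogonal to a vector $v$ with $\sum_iv_i^2\ne0$. Then $\Gamma(v)$ is invertible and anticommutes with every member of $C\Gamma$, so it conjugates $C\Gamma$ to $-C\Gamma$. Such matrices $C$ form a Zariski dense set, and the condition $C\Gamma\sim-C\Gamma$ is closed. It therefore holds for every $C$.
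\end{proof}

\section{Connection with triangularization, automata and branching programs}\label{sec:conn}

The bound for $z(n)$ can be read as a local-to-global principle for linear spaces of matrices. There is a similar principle for arbitrary triangular forms.

\begin{cor}\label{cor:tri}
Let $\mathcal A$ be a linear subspace of $M_n(K)$.
\begin{itemize}
\item[(i)] If every subspace of $\mathcal A$ of dimension at most $\log_2n+1$ can be made strictly upper triangular, then so can $\mathcal A$.
\item[(ii)] If every subspace of $\mathcal A$ of dimension at most $2\log_2n+1$ can be made upper triangular, then so can $\mathcal A$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) restates the first bound of Theorem \ref{thm:main}. For (ii), let $U$ be a nontriangularizable subspace of minimal dimension $r$. The $T(U)$-module $K^n$ has a composition factor $M$ of dimension at least $2$. Define $f$ to be zero in degrees $0$ and $1$, and set
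$$
f(v_1\cdots v_N):=\tr_M\big((v_1v_2-v_2v_1)v_3\cdots v_N\big)\qquad(N\ge2).
$$
Since $U$ generates $\End(M)$, some commutator acts nontrivially on $M$ and $f\ne0$. Every hyperplane $H$ of $U$ is triangularizable on $M$, so $f$ vanishes on $T(H)$.

The left quotients of $f$ by words of length at least two have the form $w\mapsto\tr_M(Bw)$ with $B\in\End(M)$. Theorem \ref{thm:rank} thus gives
$$
2^r\ \le\ \rk f\ \le\ 1+r+n^2 .
$$
If $r\ge n^2$, then $r\ge4$ and $2^r\le2r+1$, which is impossible. Hence $1+r\le n^2$ and $2^r\le2n^2$.
\end{proof}

The logarithmic order is optimal in both parts. Indeed, for $m\ge2$ the space of Proposition \ref{prop:ext} consists of nilpotent matrices without being nilpotent, so it is not triangularizable. Each of its hyperplanes is strictly triangularizable.

\medskip

A weighted automaton with $n$ states computes a series of rank at most $n$, by Lemma \ref{lem:rank}. Theorem \ref{thm:rank} therefore allows the alphabet to be shrunk without lengthening the words.

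\begin{cor}
Let two weighted automata over an infinite field, with $n_1$ and $n_2$ states, compute different series. Then the two series remain different after a suitable substitution of their letters by linear forms in at most $\log_2(n_1+n_2)$ letters.
\end{cor}

\begin{proof}
Let $f$ be the difference of the two series, and let $U$ be a minimal subspace such that $f$ does not vanish on $T(U)$. The restriction of $f$ to $T(U)$ is $U^*$-essential and has rank at most $n_1+n_2$.
\end{proof}

Nisan \cite{Ni} showed that the rank governs the size of noncommutative algebraic branching programs. In particular, a program with $W$ nodes computes a polynomial of rank at most $W$. He deduced exponential lower bounds for specific polynomials such as the determinant. We obtain one for a whole ideal of identities.

\begin{cor}\label{cor:abp}
Let $f$ be a nonzero noncommutative polynomial over an infinite field. Suppose that $f$ vanishes, in every algebra, whenever the values of $x_1,\ldots,x_m$ are linearly dependent. Then every algebraic branching program for $f$ has at least $2^m$ nodes.
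\end{cor}

\begin{proof}
Evaluating $f$ in the quotient of the free algebra by a nonzero linear form $\ell$ in $x_1,\ldots,x_m$ shows that $f\in(\ell)$. Now apply Theorem \ref{thm:rank}.
\end{proof}

\section{Lower bounds for identities of algebraicity}\label{sec:alg}

When $m>k^2$, the polynomials of Corollary \ref{cor:abp} are identities of $M_k(K)$. The work of Bogdanov and Wee \cite{BW} raises the question of whether every nonzero identity of $M_k(K)$, whatever its degree, requires circuits of size $k^{\Omega(1)}$. Partial results concern sparse polynomials \cite{AJMR} and homogeneous circuits of constant depth \cite{LS}.

We treat here a second classical source of identities, namely the fact that a $k\times k$ matrix is algebraic of degree at most $k$. Call a polynomial $f(x,y_1,\ldots,y_l)$ an \emph{identity of algebraicity of order $k$} if it vanishes on matrices of every size whenever the minimal polynomial of $x$ has degree at most $k$. An example is
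$$
\sum_{\pi}\operatorname{sgn}(\pi)\,x^{\pi(0)}yx^{\pi(1)}y\cdots yx^{\pi(k)},
$$
where $\pi$ runs over the permutations of $\{0,\ldots,k\}$.

\begin{thm}\label{thm:alg}
Let $f$ be a nonzero identity of algebraicity of order $k$ over an infinite field. Then $k\le\lceil\log_2\rk f\rceil^2$. Consequently, every circuit for $f$ with binary addition and multiplication gates has at least $\sqrt k-1$ gates.
\end{thm}

Say that a commutative polynomial $F(t_1,\ldots,t_N)$ has \emph{width at most $W$} if, for every $j$, it is a sum of at most $W$ products $G(t_1,\ldots,t_j)H(t_{j+1},\ldots,t_N)$. The proof of the next lemma uses a pattern of complementary subsets, as in the linear-algebraic proofs of Bollob\'as's two families theorem \cite{Lo}.

\begin{lem}\label{lem:merge}
Let $F(t_1,\ldots,t_N)$ be a nonzero polynomial of width at most $W$ over any field. Then $F$ remains nonzero when each $t_j$ is replaced by a suitable member of a set of $1+\lceil\log_2N\rceil\lfloor\log_2W\rfloor$ indeterminates.
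\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Split the variables into two halves of sizes $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$, and write $F=\sum_{i=1}^WG_iH_i$ accordingly. Put
$$
k_0:=1+(\lceil\log_2N\rceil-1)\lfloor\log_2W\rfloor .
$$

Let $L$ be the field of rational functions in infinitely many new indeterminates. Given a set $I$ of them, let $P(I)\subset L^W$ be spanned by the vectors $(G_i(\tau))_i$, where all entries of $\tau$ lie in $I$. Define $Q(I)$ in the same way from the $H_i$.

Apply the induction hypothesis to the first half, treating the other variables as scalars. Then apply it to the second half, using fresh indeterminates. This shows that $P(I)$ is not orthogonal to $Q(J)$ when $I$ and $J$ are disjoint sets of size $k_0$. By permuting the indeterminates, we see that for sets of size $k_0$ orthogonality depends only on $|J\setminus I|$. Let $r$ be the least value of $|J\setminus I|$ for which it fails.

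Choose disjoint sets $C$ and $D$ of sizes $k_0-r$ and $2r$. For subsets $I',J'\subset D$ of size $r$, the spaces $P(C\cup I')$ and $Q(C\cup J')$ are orthogonal unless $J'=D\setminus I'$, and in that case they are not. Picking a nonorthogonal pair of vectors for each $I'$, we obtain $\binom{2r}{r}$ linearly independent vectors in $L^W$. Thus $2^r\le W$.

There is therefore a nonzero specialization of $F$ involving only $k_0+r\le k_0+\lfloor\log_2W\rfloor$ indeterminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Put $R=\rk f$. The quotients of $f$ by the suffixes of a longest word of $f$ have distinct degrees, so $\deg f<R$. Choose indices $i_1,\ldots,i_N$ such that
$$
F(t_0,\ldots,t_N):=\sum_{e_0,\ldots,e_N}f\big(x^{e_0}y_{i_1}x^{e_1}\cdots y_{i_N}x^{e_N}\big)\,t_0^{e_0}\cdots t_N^{e_N}
$$
is nonzero. Then $N+1\le R$. At each cut, the coefficient matrix of $F$ is a submatrix of the Hankel matrix of $f$, so $F$ has width at most $R$. By Lemma \ref{lem:merge}, there is $\tau\in K^{N+1}$ with $F(\tau)\ne0$ and with at most $1+\lceil\log_2R\rceil^2$ distinct entries.

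We now use a substitution of the kind employed in \cite{AJMR}. Take
$$
x=\operatorname{diag}(\tau_0,\ldots,\tau_N)\qquad\text{and}\qquad y_i=\sum_{j\,:\,i_j=i}E_{j-1,j}.
$$
The entry of $f(x,y_1,\ldots,y_l)$ in position $(0,N)$ is $F(\tau)\ne0$. The minimal polynomial of $x$ must thus have degree greater than $k$, whence $k\le\lceil\log_2R\rceil^2$.

For the last assertion, note that letters and scalars have rank at most $2$, and that $\rk(g+h)\le\rk g+\rk h$. We also have $\rk(gh)\le\rk g+\rk h$, because $(gh)v^{-1}$ is the sum of $g\cdot(hv^{-1})$ and a linear combination of right quotients of $g$. A circuit with $c$ gates therefore computes a polynomial of rank at most $2^{c+1}$, and so $k\le(c+1)^2$.
\end{proof}

A general identity of $M_k(K)$ may combine the Cayley--Hamilton relations of many different elements. Neither Corollary \ref{cor:abp} nor Theorem \ref{thm:alg} covers that case.

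\end{document}
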